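\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\lambda}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[The queer supergroup in large characteristic]
{Irreducible characters of the queer supergroup in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

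\begin{abstract}
We prove that, for fixed $n$ and large $p$, the composition multiplicities of the baby Verma modules of the queer supergroup $Q(n)$ in characteristic $p$ are independent of $p$, for all typical and atypical weights. They are computed from the ranks of finitely many explicit matrices over $\Q$, and they determine the restricted irreducible characters of $Q(n)$. The same method shows that, for $p$ large in terms of $n$, the irreducible spin modules of symmetric groups labelled by partitions with at most $n$ parts have the formal characters of their Hecke--Clifford counterparts at a complex $p$th root of unity.
\end{abstract}

\subjclass[2020]{17B10, 20G05, 20C30}

\maketitle

\section{Introduction}

Over the complex numbers, the finite-dimensional irreducible characters of the queer Lie superalgebra $\mf q(n)$ were found by Penkov and Serganova \cite{PS}, and Brundan \cite{Br1} expressed them through a canonical basis. For the BGG category the answer depends on the weights. Chen and Cheng \cite{CC} showed that canonical bases of type $A$ govern the maximal parabolic categories whose weights are neither integers nor half-integers, and Brundan and Davidson \cite{BD1} extended this to the full categories. For half-integer weights, examples of Tsuchioka show that the expected canonical basis gives the wrong answer \cite[Section 2]{BD2}.

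Much less is known in characteristic $p>2$. Brundan and Kleshchev \cite{BK3} classified the irreducible modules of the supergroup $Q(n)$ and proved a linkage principle and a tensor product theorem; see also \cite{Br2, WZ}. By Sergeev duality \cite{BK2}, the character problem for $Q(n)$ contains the problem of the spin decomposition numbers of symmetric groups for partitions with at most $n$ parts. These numbers have been studied through Fock spaces \cite{LT}, and they are known for special families of blocks, see e.g.\ \cite{FKM}.

For reductive groups, the basic general result is the theorem of Andersen, Jantzen and Soergel \cite{AJS}. It says that for large $p$ the multiplicities in baby Verma modules do not depend on $p$, and agree with those of the quantum group at a $p$th root of unity. Its proof, like the later approach of \cite{RW}, rests on the fact that blocks are orbits of an affine Weyl group. This fails for the atypical blocks of $Q(n)$, and to our knowledge no such theorem has been available for them.

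The main result of this paper, Theorem \ref{thm:main}, establishes the independence of $p$ for $Q(n)$, with no restriction on the weights. For each $n$ a single finite table, computed by linear algebra over $\Q$, gives the characters of all restricted irreducible $Q(n)$-modules in all sufficiently large characteristics. Our second result, Theorem \ref{thm:spin}, is a comparison with characteristic zero. For $p$ large in terms of $n$, the irreducible spin modules labelled by partitions with at most $n$ parts have the same formal characters as those of the Hecke--Clifford superalgebra at a complex $p$th root of unity. Here the degree of the symmetric group can be of order $n^2p$. We do not estimate how large $p$ has to be (compare \cite{Wi} for $GL(n)$), and our table is given by ranks of matrices, not by a Kazhdan--Lusztig recursion.

The proof has two parts. We first use a modular version of the Arakawa--Suzuki functor \cite{AS, HKS}, together with the isomorphism of Kang, Kashiwara and Tsuchioka \cite{KKT}, to express multiplicities as ranks of renormalized $R$-matrices in the sense of \cite{KKK}. For related $R$-matrices and seminormal forms see \cite{En, LS}. These matrices belong to a quiver with $(p+1)/2$ vertices. We then show that they do not change when the quiver is shortened. This idea comes from runner removal in type $A$ \cite{JM, CM, Mak}. The new difficulty is that the rows of a tableau now travel along the quiver in both directions.

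Section \ref{sec:prelim} introduces the quiver Hecke--Clifford superalgebra and the ranks. Section \ref{sec:Q} interprets the ranks in terms of $Q(n)$. The main theorem is formulated in Section \ref{sec:formulation}. The lemma that allows us to change the quiver is proved in Section \ref{sec:stretch}, and the main theorem is deduced from it in Section \ref{sec:proof}. Section \ref{sec:spin} treats spin representations.

\subsection*{Notation}
We work over an algebraically closed field $\F$ of characteristic different from $2$. Modules are supermodules, homomorphisms may be even or odd, and a module is not distinguished from its parity shift. We fix $\ell\ge2$ and put $e=2\ell+1$. The integer $e$ need not be prime, and it is unrelated to $\F$ unless we say otherwise. We write $[a,b]$ for an interval of integers.

\section{Quiver Hecke--Clifford superalgebras and combinatorial preliminaries}\label{sec:prelim}

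\subsection{Words and tableaux}
The {\em level} of $c\in\Z$ is its distance from $e\Z$. Its {\em color} $\res(c)$ is the element $a\in[0,\ell]$ such that $c\equiv a$ or $c\equiv-1-a\pmod e$. A {\em word} is a finite sequence of colors.

Let $\nu,\la\in\Z^n$ with $\nu_i\le\la_i$ for all $i$. The $i$th row of the {\em shape} $\la/\nu$ consists of the boxes $(i,c)$ with $\nu_i\le c<\la_i$. The box $(i,c)$ has color $\res(c)$. It is {\em rising} if $c$ is congruent to one of $0,\dots,\ell-1$, and {\em falling} if $c$ is congruent to one of $-1,\dots,-\ell$. A {\em tableau} is an ordering of the boxes which is increasing along each row; there is no condition between different rows. Let $\Tab(\la/\nu,\bi)$ be the set of tableaux whose sequence of colors is the word $\bi$. It is understood to be empty if some $\nu_i>\la_i$.

We regard a tableau as a walk from $\nu$ to $\la$, in which each letter of $\bi$ is {\em taken} by a row and increases that coordinate by $1$. A letter $a\in[1,\ell-1]$ is taken either by a rising row, which goes from level $a$ to level $a+1$, or by a falling row, which goes from level $a+1$ to level $a$. A level is {\em vacant} at a given moment if no row is at that level.

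Let $[\alpha,\beta]\subseteq[1,\ell-1]$. The word $\alpha^k(\alpha+1)^k\cdots\beta^k$ is the {\em ascending run} of thickness $k$ over $[\alpha,\beta]$, and its reverse is the {\em descending run}.

\begin{lem}\label{lem:drift}
Suppose that the levels in $[j,j']$ are vacant just before an ascending run of thickness $k$ over an interval containing $[j-1,j']$. Then the letters of this run with colors in $[j-1,j'-1]$ are taken by the same $k$ rising rows, and the levels in $[j,j'-1]$ are vacant after the run. The symmetric statements hold for descending runs, and for walks read backwards.
\end{lem}

\begin{proof}
When a letter $a\in[j-1,j'-1]$ is read, there is no falling row at level $a+1$. So the letter is taken by a rising row at level $a$. For $a\ge j$, the only such rows are the $k$ rows that have just arrived. The remaining letters do not affect the levels in $[j,j'-1]$.
\end{proof}

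A word is {\em smooth} on $[\alpha,\beta]$ if its letters with colors in this interval are partitioned into runs of thickness one, each occupying consecutive places. A weight is {\em clear} on $[\alpha,\beta]$ if none of its coordinates has level in $[\alpha+1,\beta]$. Lemma \ref{lem:drift} has the following consequence.

\begin{cor}\label{cor:drift}
Let $\bi$ be smooth on $[\alpha,\beta]$ with at most $r$ runs, and let $\nu$ be clear on $[\alpha,\beta]$. In any element of $\Tab(\la/\nu,\bi)$, the part of each run over $[\alpha+r,\beta-r]$ is taken by a single row. If there is such an element, then $\la$ is clear on $[\alpha+r,\beta-r]$.
\end{cor}

\subsection{The superalgebra $H$}\label{sec:H}
Let $H=H_d$ be the quiver Hecke--Clifford superalgebra of type $A^{(2)}_{2\ell}$ \cite[Section 3]{KKT}, truncated by the idempotent $e^\dagger$ which removes the Clifford generators at nonzero colors. It is generated by orthogonal idempotents $1_\bi$ for the words of length $d$, commuting even elements $y_1,\dots,y_d$, even elements $\sigma_1,\dots,\sigma_{d-1}$, and odd elements $c_k1_\bi$ for $i_k=0$. The $c_k$ anticommute and have square $1$, and $c_ky_l=(-1)^{\delta_{kl}}y_lc_k$. Writing $s_k=(k,k+1)$, we have $\sigma_k1_\bi=1_{s_k\bi}\sigma_k$, $\sigma_kc_l=c_{s_k(l)}\sigma_k$, and $\sigma_ky_l=y_l\sigma_k$ for $l\ne k,k+1$. Furthermore,
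\begin{align}
\begin{split}\label{eq:dot}
(\sigma_ky_{k+1}-y_k\sigma_k)1_\bi&=\delta_{i_k,i_{k+1}}(1-\delta_{i_k,0}c_kc_{k+1})1_\bi,\\
(y_{k+1}\sigma_k-\sigma_ky_k)1_\bi&=\delta_{i_k,i_{k+1}}(1+\delta_{i_k,0}c_kc_{k+1})1_\bi,
\end{split}\\
\sigma_k^21_\bi&=Q_{i_k,i_{k+1}}(y_k,y_{k+1})1_\bi.\label{eq:quad}
\end{align}
Here $Q_{ab}(u,v)=Q_{ba}(v,u)$, $Q_{aa}=0$, $Q_{ab}=1$ for $|a-b|>1$, $Q_{01}=Q_{\ell-1,\ell}=u^2-v$, and $Q_{a,a+1}=u-v$ for $0<a<\ell-1$. The $\sigma_k$ satisfy the braid relations, except that for $i_k=i_{k+2}$ there is a correction term formed from divided differences of $Q_{i_k,i_{k+1}}$.

For a permutation $w$ we define $\sigma_w$ by the following reduced expression: for $k=1,2,\dots$ in turn, carry the letter destined for place $k$ leftwards to that place. The products of the $\sigma_w1_\bi$ with monomials in the $y_k$ and $c_k$ form a basis of $H$. We write $\circ$ for the induction product.

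Suppose that $\F$ has characteristic $e$. By \cite[Section 5]{KKT}, the completed affine Sergeev superalgebra is isomorphic to the completed quiver Hecke--Clifford superalgebra. Hence $N\mapsto e^\dagger N$ is an equivalence from its integral finite-dimensional modules to the finite-dimensional $H$-modules on which the $y_k$ are nilpotent. The equivalence commutes with induction and extends to modules which are finite over a power series ring. The word $\bi$ corresponds to the generalized eigenspace where the polynomial generators satisfy $x_k^2=i_k(i_k+1)$, and the dimension of this space is halved once for each nonzero letter. Each $y_k$ is a local coordinate for $x_k$. By \cite[Section 4]{KKT} there is a similar equivalence for the affine Hecke--Clifford superalgebra over $\C$, when $q^2$ is a primitive $e$th root of unity.

\subsection{Row lattices and their products}
Consider a shape with one row. A {\em row lattice} is an $H\otimes\F[[z]]$-module, free of finite rank over $\F[[z]]$, whose only word is the word of the row, and on which
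\begin{equation}\label{eq:row}
y_k=\pm z\quad(0<i_k<\ell),\qquad y_k=z^2\quad(i_k=\ell),\qquad y_k^2=\pm z\quad(i_k=0).
\end{equation}
The sign is $+$ for rising boxes and $-$ for falling boxes.

\begin{lem}\label{lem:row}
The row lattices are the lattices over a superalgebra $U$, which is defined and free over $\Z[\frac12][z]$ and depends only on the boxes of color $0$. If the row does not begin with the color $0$, then any two nonzero row lattices have isomorphic multiples.
\end{lem}

\begin{proof}
A generator $\sigma_k$ between different colors must act as zero. This is compatible with the relations by \eqref{eq:row}. Indeed, the only braid correction occurs at $(\ell-1,\ell,\ell-1)$, and it is $y_k+y_{k+2}=0$. So $U$ is a tensor product over the maximal strings of zeros in the word.

Put $\gamma_k=y_kc_k$. A single zero contributes the Clifford algebra on $c_k,\gamma_k$, where $\gamma_k^2=\mp z$. For two consecutive zeros, say in places $1,2$, the relations \eqref{eq:dot} give
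\begin{equation}\label{eq:zero}
\sigma_1(y_2^2-y_1^2)=(\gamma_1-\gamma_2)(c_1-c_2).
\end{equation}
Conversely, the element $\sigma_1$ defined by this formula satisfies all the relations, since $y_1^2+y_2^2=0$. The pair therefore contributes the Clifford algebra on $c_1,c_2,\gamma_1$ and $(\gamma_1-\gamma_2)/2z$, whose form is nondegenerate over $\Z[\frac12][z]$.

A single zero occurs only at an end of the row. If there is at most one, then $U$ is, up to nondegenerate Clifford factors, a complete discrete valuation ring. It thus has only one indecomposable lattice.
\end{proof}

Let $S=\F[[z_1,\dots,z_n]]$, with maximal ideal $\mf m$ and fraction field $K$. For a shape $\la/\nu$, let $U_i$ be the regular module of the algebra of the $i$th row, with parameter $z_i$. From now on we write
\[
U=U_1\otimes\dots\otimes U_n,\qquad M=M(\la/\nu)=U_1\circ\dots\circ U_n,
\]
with scalars extended to $S$. Let $t_0$ be the tableau which reads the rows in the order $1,\dots,n$, and let $t_1$ read them in the order $n,\dots,1$. Then $M=\bigoplus_w\sigma_wU$, where $w$ runs over the permutations carrying $t_0$ to a tableau.

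\begin{lem}\label{lem:semi}
There is a decomposition $M_K=\bigoplus_tv_t(U_K)$ over all tableaux, with each $v_t$ injective and $v_{t_0}$ the inclusion, with the following properties.
\begin{itemize}
\item[(1)] The elements $y_k,c_k$ act on $v_t(u)$ through the action on $u$ of the generators attached to the $k$th box of $t$. The same holds for $\sigma_k$ if the $k$th and $(k+1)$st boxes lie in one row.
\item[(2)] If these boxes lie in different rows, then $\sigma_kv_t(u)=v_t(Du)+v_{s_kt}(Nu)$. The operators $D,N$ depend only on the ordered pair of boxes, and $N$ is invertible. If the colors differ by more than $1$, then $D=0$ and $N=1$.
\item[(3)] Suppose in (2) that the colors $a,a'$ lie in $[1,\ell-1]$, and let $y,y'$ be the eigenvalues of $y_k,y_{k+1}$. Put $\eta=-1$ if both boxes are falling, and $\eta=1$ otherwise. Then
\[
\sigma_kv_t=\begin{cases}
(v_t+\eta v_{s_kt})/(y'-y),& a'=a,\\
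(y'-y)v_{s_kt},& a'=a-1,\\
v_{s_kt},&\text{otherwise.}
\end{cases}
\]
\end{itemize}
The same holds for any row lattices in place of the $U_i$, naturally in these lattices.
\end{lem}

\begin{proof}
The $y_k^2$ act triangularly on $\bigoplus_w\sigma_wU$, and their eigenvalues determine the row of each box. So their joint eigenspaces are indexed by the tableaux. For $t=wt_0$, let $\iota_t(u)$ be the component of $\sigma_wu$ in the eigenspace of $t$. Shorter permutations do not contribute to this component, so it does not depend on the reduced expression, and $y_k,c_k$ act on it as in (1).

The element $\sigma_k$ commutes with $y_l^2$ for $l\ne k,k+1$, and with the symmetric functions of $y_k^2,y_{k+1}^2$. Thus $\sigma_k\iota_t(u)$ has components only at $t$ and, if the two rows differ, at $s_kt$. The component at $t$ is determined by \eqref{eq:dot}. It is zero for different colors, and it is $\iota_t(u)/(y'-y)$ for equal nonzero colors. The component at $s_kt$ is $\iota_{s_kt}(u)$ if $s_kw>w$, and otherwise it is determined by \eqref{eq:quad}. The product of the two operators $N$ is $Q_{aa'}$ for different colors and $-D^2$ for equal colors. This is a nonzero scalar, because the two rows have independent parameters. So (1) and (2) hold for the $\iota_t$.

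The formulas in (3) have the same diagonal terms and the same products of off-diagonal terms. We therefore obtain them by rescaling $\iota_t$ by a product of scalars, one for each pair of boxes with colors in $[1,\ell-1]$ whose order in $t$ differs from that in $t_0$.
\end{proof}

\subsection{Ranks}\label{sec:rank}
Suppose that $\nu_i\equiv1\pmod e$ and $\nu_i<\la_i$ for all $i$. Let $M'\subseteq M_K$ be the $H\otimes S$-submodule generated by $v_{t_1}(U)$. By Lemma \ref{lem:semi},
\[
M'=\bigoplus_w\sigma_wv_{t_1}(U)\cong U_n\circ\dots\circ U_1,
\]
where $w$ runs over the permutations carrying $t_1$ to a tableau. Let $\xi$ be the operator on $U$ given by the product of the $y_k$ attached to the last boxes of the rows with $e\mid\la_i$. Let $M^\xi=\bigoplus_w\sigma_w\xi U$ be the submodule of $M$ generated by $\xi U$.

Let $\bi,\bj$ be words. Suppose that some $f\in K$ satisfies
\[
f1_\bj M\subseteq M',\qquad f1_\bj M\not\subseteq\mf mM',\qquad f1_\bi M\subseteq M'.
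\]
The first two conditions determine $f$ up to a unit of $S$. In this situation we define
\begin{equation}\label{eq:rank}
\rk(\la/\nu;\bi,\bj)=\frac{\dim\big(\text{image of }f1_\bi M^\xi\text{ in }M'/\mf mM'\big)}{\dim\xi(U/\mf mU)}.
\end{equation}
Lemma \ref{lem:semi} gives the matrices comparing the bases of $M$ and $M'$. Their entries are homogeneous rational functions over $\Z[\frac12]$, whose denominators are products of factors $z_i$ and $z_i\pm z_j$.

\section{Representations of the supergroup $Q(n)$}\label{sec:Q}

In this section $\F$ has characteristic $p=e\ge5$, and $G=Q(n)$.

\subsection{Baby Verma modules}
Let $\mf q(n)=\mf n^-\oplus\mf h\oplus\mf n^+$ be the triangular decomposition, let $\le$ be the dominance order on $\Z^n$, and let $\theta$ be the sum of the positive even roots. We work with $G_1T$-modules, that is, restricted $\mf q(n)$-modules with a compatible $\Z^n$-grading. On the weight space $\la$, the algebra $\mf h$ acts through the Clifford algebra on $\bar h_1,\dots,\bar h_n$ with $\bar h_i^2=\la_i$. This algebra has one irreducible module $I_\la$. Its dimension is $2^{\lceil h/2\rceil}$, where $h$ is the number of $\la_i$ prime to $p$.

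The {\em baby Verma module} $Z(\la)$ is induced from $I_\la$ along $\mf h\oplus\mf n^+$, and $Z^\vee(\la)$ is coinduced along $\mf h\oplus\mf n^-$. They have the same character, with highest weight $\la$ and lowest weight $\la-p\theta$. The image $L(\la)$ of the canonical map $Z(\la)\to Z^\vee(\la)$ is irreducible, and every irreducible $G_1T$-module arises in this way.

The matrix $[Z(\la):L(\mu)]$ is unitriangular, so it determines the characters of the $L(\mu)$. It is invariant under simultaneous translation by $p\Z^n$. By \cite[Section 9]{BK3}, for restricted dominant $\mu$ the module $L(\mu)$ is the restriction of the irreducible $G$-module of highest weight $\mu$. Every irreducible $G$-module is the tensor product of such a module with the Frobenius twist of an irreducible $GL(n)$-module.

\begin{lem}\label{lem:near}
If $[Z(\la):L(\mu)]\ne0$, then $\la-p\theta\le\mu\le\la$, and the level of each $\mu_i$ is within $2n$ of the level of some $\la_j$.
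\end{lem}

\begin{proof}
The first assertion is clear. The character of $Z(\la)$ is a sum of characters of baby Verma modules for $GL(n)$ of highest weights $\la-\gamma$, where $\gamma$ is a sum of distinct positive roots. One of these has a composition factor of highest weight $\mu$. By the linkage principle for $GL(n)$, each $\mu_i-i$ is congruent modulo $p$ to some $\la_j-\gamma_j-j$. Finally $|\gamma_j|<n$.
\end{proof}

\begin{lem}\label{lem:St}
If $\nu_i\equiv1\pmod p$ for all $i$, then $Z(\nu)$ is irreducible and projective.
\end{lem}

\begin{proof}
By \cite[Section 3]{WZ}, the module $Z(\nu)$ is irreducible if $(\nu_i+\nu_j)\prod_{c=1}^{p-1}(\nu_i-\nu_j-c)\ne0$ in $\F$ for all $i<j$. This holds here. Hence $Z(\nu)$ is also the baby Verma module of weight $\nu-p\theta$ for the opposite Borel subalgebra.

The module $I_\nu$ is projective. So a nonsplit extension of $Z(\nu)$ by $L(\mu)$ requires $L(\mu)$ to have both a weight greater than $\nu$ and a weight smaller than $\nu-p\theta$. These conditions give $\mu>\nu$ and $\mu<\nu$ respectively, which is impossible.
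\end{proof}

\subsection{Multiplicities as ranks}
Let $V$ be the natural module. The affine Sergeev superalgebra acts on $N\otimes V^{\otimes d}$, naturally in $N$, by the formulas of \cite[Section 4]{HKS}; these are valid in odd characteristic. Let $F_\bi N$ be the summand corresponding to the word $\bi$. For $\nu$ as in Lemma \ref{lem:St}, the module $F_\bi Z(\nu)$ is projective. Therefore
\[
h_{\nu,\bi}(N)=\frac{\dim\Hom(F_\bi Z(\nu),N)}{2^{d-n}\dim I_\nu}
\]
is additive on exact sequences.

\begin{prop}\label{prop:rank}
Let $\nu_i\equiv1\pmod p$ for all $i$.
\begin{itemize}
\item[(1)] We have $h_{\nu,\bi}(Z(\la))=\dim I_\la\cdot|\Tab(\la/\nu,\bi)|$.
\item[(2)] Suppose that $\nu_i<\la_i$ for all $i$ and that $h_{\nu,\bj}(L(\la))\ne0$. Then $\rk(\la/\nu;\bi,\bj)$ is defined, and $h_{\nu,\bi}(L(\la))=\dim I_\la\cdot\rk(\la/\nu;\bi,\bj)$.
\end{itemize}
\end{prop}

\begin{proof}
We deform over $S$ as in \cite{AJS}, so that $\bar h_i^2$ acts on the weight space $\la$ by $\la_i+z_i$. Let $\wt I_\la$ be the regular module of the resulting Clifford algebra. Let $\varphi:\wt Z(\la)\to\wt Z^\vee(\la)$ be the canonical map between the modules induced and coinduced from it. Put $Y=\wt Z(\nu)\otimes V^{\otimes d}$ and $A(N)=e^\dagger\Hom(Y,N)$, regarded as a left module by the standard anti-involution. Right multiplication by the $\bar h_i$ on $\wt I_\nu$ and on $\wt I_\la$ gives $2n$ odd operators on $A(\wt Z(\la))$ and on $A(\wt Z^\vee(\la))$. They supercommute with $H$ and with $A(\varphi)$.

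{\em Step 1.} By Frobenius reciprocity, $\Hom(Y,\wt Z^\vee(\la))$ is dual to
\[
(Y/\mf n^-Y)_\la\cong\wt I_\nu\otimes(V^{\otimes d})_{\la-\nu}.
\]
We compute as in \cite{AS} and \cite[Section 4]{HKS}. Up to a Clifford factor, $x_k$ is the sum of the odd Casimir tensors between the $k$th copy of $V$ and the preceding factors. In the coinvariants, an element of $\mf n^-$ acting on $\wt Z(\nu)$ can be moved to $V^{\otimes d}$. On tensors with weakly increasing indices, all terms involving two different indices then cancel. So the displayed module is the induction product of the corresponding modules for $\mf q(1)$, in the order $1,\dots,n$. Duality reverses induction products \cite[Chapter 14]{Kl}. Hence
\[
A(\wt Z^\vee(\la))\cong N_n\circ\dots\circ N_1,\qquad
N_i=e^\dagger\Hom_{\mf q(1)}\big(\wt I_{\nu_i}\otimes V_1^{\otimes(\la_i-\nu_i)},\wt I_{\la_i}\big),
\]
where $V_1$ is the natural $\mf q(1)$-module.

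The module $\wt Z(\la)$ is coinduced along $\mf h\oplus\mf n^+$ from its lowest weight space. By Lemma \ref{lem:St}, the module $\wt Z(\nu)$ is induced along $\mf h\oplus\mf n^-$ from its lowest weight space. As Clifford bimodules, these two spaces are $\wt I_\la$ and $\wt I_\nu$. The same computation for the opposite Borel subalgebra therefore gives $A(\wt Z(\la))\cong N_1\circ\dots\circ N_n$.

Both isomorphisms respect the $2n$ odd operators and commute with reduction modulo $\mf m$. The same description with $I_\nu,I_\la$ in place of $\wt I_\nu,\wt I_\la$ shows that each tableau contributes $2^{d-n}\dim I_\nu\dim I_\la$ to $\dim\Hom(F_\bi Z(\nu),Z^\vee(\la))$. This proves (1).

{\em Step 2.} On the $i$th row, $x_k^2$ acts by $c(c+1)$ with $c=\nu_i+k-1+z_i$. So $N_i$ has a single word, and $y_k$ acts by a scalar (for the color $0$, $y_k^2$ does). The derivative of $c(c+1)$ at $c=1$ is nonzero, so $y_1$ is a uniformizer of $\F[[z_i]]$. We rename it $z_i$.

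The other scalars are now forced to be those of \eqref{eq:row}. The relation \eqref{eq:quad} transmits the value between different colors. The braid relation changes its sign at the color $\ell$, and the square of \eqref{eq:zero} changes its sign at a pair of zeros. Thus $N_i$ is a row lattice.

{\em Step 3.} Use $v_{t_1}$ to embed $N_n\circ\dots\circ N_1$ in $(N_1\circ\dots\circ N_n)_K$. Then $A(\varphi)$ becomes an endomorphism of the latter module. It preserves the generating eigenspace $(N_1\otimes\dots\otimes N_n)_K$, which has dimension $2^{m+n}$ if there are $m$ boxes of color $0$.

On this eigenspace, the $2m$ operators $c_k,\gamma_k$ and the $2n$ odd operators generate a Clifford algebra of rank $2(m+n)$ which is nondegenerate over $K$. By dimension it is the full endomorphism algebra. Since $A(\varphi)$ supercommutes with it, $A(\varphi)$ is multiplication by a scalar $f\in K$.

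{\em Step 4.} Reduce modulo $\mf m$, and let $\bar h$ be right multiplication on $\wt I_\la$ by $\prod_{p\mid\la_i}\bar h_i$. The image of $\bar h$ on $\wt Z(\la)/\mf m\wt Z(\la)$ is $Z(\la)^{\oplus a}$ for some $a>0$, and $\varphi$ maps it onto $L(\la)^{\oplus a}$.

Let $p\mid\la_i$. The image of $\bar h_i$ on $N_i/z_iN_i$ consists of the homomorphisms into the trivial module, and has half the total dimension. The last polynomial generator kills it, because this generator acts on the $(1|1)$-dimensional space $\Hom_{\mf q(1)}(V_1^*\otimes V_1,\F)$ by an even nilpotent operator. Hence this image is the kernel of the last $y_k$, which is also the image of that $y_k$.

It follows that $A(Z(\la)^{\oplus a})$ is the reduction of the analogue of $M^\xi$ for the lattices $N_i$, and that $A(L(\la)^{\oplus a})$ is its image under $f$. The hypothesis on $\bj$ shows that $f$ satisfies the conditions of Section \ref{sec:rank}. All constructions are additive in each row, so by Lemma \ref{lem:row} we may replace the $N_i$ by the $U_i$ when computing ratios of dimensions. We obtain
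\[
h_{\nu,\bi}(L(\la))\cdot|\Tab(\la/\nu,\bi)|=h_{\nu,\bi}(Z(\la))\cdot\rk(\la/\nu;\bi,\bj).
\]
Now (2) follows from (1), both sides of (2) being zero if there is no tableau.
\end{proof}

\section{Formulation of the main theorem}\label{sec:formulation}

To compare different primes we have to match their weights. Fix $n$. A {\em marking} is a set $J=\{0=j_0<j_1<\dots<j_s=\ell\}$ with $s\le n+1$. The levels of any weight are contained in a marking.

Let $\rho>4n$. Markings $J$ for $\ell$ and $J'$ for $\ell'$ are {\em $\rho$-similar} if they have the same size and, for each $a$, the gaps $j_{a+1}-j_a$ and $j'_{a+1}-j'_a$ are either equal or both at least $\rho$. There are finitely many similarity classes. For similar markings, with $e'=2\ell'+1$, the rule
\[
ke\pm(j_a+t)\ \longmapsto\ ke'\pm(j'_a+t)\qquad(|t|\le2n,\ \ 0\le j_a+t\le\ell)
\]
is an increasing bijection from the integers with level within $2n$ of $J$ to those with level within $2n$ of $J'$. Applying it to each coordinate gives a partially defined map $\mu\mapsto\mu'$ on $\Z^n$.

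\begin{thm}\label{thm:main}
For each $n$ there are integers $\rho(n)$ and $N(n)$ with the following property. Let $p=2\ell+1$ and $p'=2\ell'+1$ be primes greater than $N(n)$, and let $J,J'$ be $\rho(n)$-similar markings for $\ell,\ell'$. Let $\la\in\Z^n$ have all its levels in $J$. Then, for $Q(n)$ in characteristics $p$ and $p'$ respectively,
\[
[Z(\la):L(\mu)]=[Z(\la'):L(\mu')]
\]
whenever $\mu'$ is defined, and $Z(\la)$ and $Z(\la')$ have no other composition factors. These numbers are the unique solution of the triangular system \eqref{eq:system} below, whose coefficients may be computed in characteristic zero.
\end{thm}

\section{The stretching lemma}\label{sec:stretch}

In this section $\F$ and $\ell$ are arbitrary. We pass from $\ell$ to $\ell+1$ by inserting a new color $g'$ between $g$ and $g+1$, keeping the names of the other colors.

Suppose that $\nu$ and $\la$ have no coordinate of level $g+1$. Inserting a box of color $g'$ between any two adjacent boxes of colors $g$ and $g+1$ gives a shape $\la^+/\nu^+$. It has the same space $U$. Put $M^+=M(\la^+/\nu^+)$. Deleting the new boxes from a tableau $t$ of $\la^+/\nu^+$ gives a tableau $\bar t$ of $\la/\nu$, and we define
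\[
P:M^+_K\longrightarrow M_K,\qquad v_t(u)\longmapsto v_{\bar t}(u).
\]
If $\bi$ is smooth around $g$, let $\bi^+$ be obtained by inserting $g'$ into each run.

\begin{lem}\label{lem:stretch}
Let $\bi,\bj$ be smooth on $[g-r-4,g+r+4]$ with at most $r$ runs, and let $\nu$ be clear on this interval. Let $w$ be a permutation which carries $\bi$ to $\bj$ and maps each run onto a run, preserving its order. Let $w^+$ be the corresponding permutation for $\bi^+$ and $\bj^+$. Then $P$ restricts to an isomorphism $1_{\bi^+}M_K^+\to1_\bi M_K$, and
\[
P\sigma_{w^+}=\pm\sigma_wP\quad\text{on }1_{\bi^+}M^+_K,
\]
with a sign which does not depend on the shape.
\end{lem}

\begin{proof}
By Corollary \ref{cor:drift}, the map $t\mapsto\bar t$ is a bijection from the tableaux with word $\bi^+$ to those with word $\bi$. This gives the first assertion.

By definition $\sigma_w$ is a product of {\em moves}, each carrying one letter leftwards to its place. After any number of moves, every run still occupies consecutive places, with at most one exception. The exceptional run is {\em split}: its beginning has been moved and its end has not.

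Consider the move of a letter whose color is not $g,g'$ or $g+1$. Crossing a letter $g'$ only interchanges two boxes, by Lemma \ref{lem:semi}(2). Every other crossing is given by the same formula for $\ell$ and for $\ell+1$. Hence $P$ commutes with this move.

Next consider the move of a letter of one of the remaining colors, in either module. Call its color $b$, and the neighboring colors $b\pm1$. We claim that the move sends $v_t(u)$ to $\pm v_{t'}(u)$, where the sign does not depend on $t$ or on the shape, and where the boxes of colors other than $b$ have the same order in $t$ and in $t'$.

We first describe $t$. By Lemma \ref{lem:drift}, the beginning of the split run leaves one row {\em waiting} to take the letter $b$, while the other levels from $g-3$ to $g+4$ are vacant. Consider a run lying between the two parts of the split run. The proof of Lemma \ref{lem:drift} applies to it on both sides of the waiting row, and only its letter $b$ requires attention.
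\begin{itemize}
\item Suppose that its direction is opposite to that of the split run. Then its letters $b-1,b,b+1$ are taken by a single row. Indeed, if the waiting row took $b$, no row could take the next letter.
\item Suppose that it has the same direction. Then either these letters are taken by a single row, or there is an {\em exchange}: the waiting row takes $b$ and continues, and the arriving row stays behind to wait.
\end{itemize}
The letter to be moved is taken by the row which is waiting when it is read.

Let $B$ be the moving box. Let $A_1,A_2,A_3$ be the three consecutive boxes of the nearest run on its left, with $A_2$ of color $b$. The boxes $A_2,A_3$ lie in one row, and exactly one of $A_2,B$ lies in the row of $A_1$. Let $y$ and $y'$ be the eigenvalues on $A_2$ and $B$, and apply Lemma \ref{lem:semi}(3).

The crossing with $A_2$ gives two terms with denominator $y'-y$. In one of them the moving box is still $B$, and in the other it has become $A_2$. The crossing with $A_1$ kills the term whose moving box lies in the row of $A_1$. So one term survives, and we compute its coefficient.
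\begin{itemize}
\item If the run is ascending, the crossing with $A_3$ contributes $y'-y$, and the coefficient is $1$.
\item If the run is descending and there is no exchange, the crossing with $A_1$ contributes $y'-y$, and the coefficient is $\eta$.
\item If the run is descending and there is an exchange, the crossing with $A_1$ contributes $y-y'$, and the coefficient is $-1$.
\end{itemize}
In all cases the coefficient is $-1$ if this run and the split run are both descending, and it is $1$ otherwise. The new moving box belongs to the row which was waiting before the run just crossed, so the argument can be repeated for the next run. All other crossings are plain interchanges. This proves the claim.

For a given run, the moves of $g,g',g+1$ in $\sigma_{w^+}$ are consecutive, and so are the moves of $g,g+1$ in $\sigma_w$. Apply these groups of moves to $v_t(u)$ and to $v_{\bar t}(u)$ respectively, and delete the new boxes from the first result. By the claim we get, up to a fixed sign, two tableaux with the same word and the same order on the boxes of colors other than $g,g+1$. In both tableaux, the boxes $g,g+1$ of each run lie in the same row as the box which precedes them in that run. Hence the tableaux coincide, and $P$ commutes with these groups of moves up to sign.
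\end{proof}

\begin{cor}\label{cor:stretch}
Suppose that $\bi,\bj$ are smooth, and $\nu,\la$ are clear, on $[g-2r-4,g+2r+4]$, and that $\la/\nu$ has at most $r$ boxes of color $g$. Then $P$ maps $1_{\bi^+}M^+$ isomorphically onto $1_\bi M$. In the setting of Section \ref{sec:rank},
\[
\rk(\la^+/\nu^+;\bi^+,\bj^+)=\rk(\la/\nu;\bi,\bj),
\]
and each side is defined if the other is.
\end{cor}

\begin{proof}
The words of $t_0$ and $t_1$ are smooth on the given interval. By Corollary \ref{cor:drift}, a permutation carrying $t_0$ or $t_1$ to a tableau with word $\bi$ or $\bj$ satisfies the hypothesis of Lemma \ref{lem:stretch}. So $P$ matches, up to signs, the vectors $\sigma_wv_{t_0}(u)$, $\sigma_wv_{t_0}(\xi u)$ and $\sigma_wv_{t_1}(u)$. These span the relevant parts of $M$, $M^\xi$ and $M'$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix a marking $J$ and a weight $\la$ with levels in $J$. After translating by $e\Z^n$ we may assume that $|\la_i|\le\ell$ for all $i$. Let $\mc N$ be the set of weights whose levels are within $2n$ of $J$ and whose coordinates have absolute value at most $Ce+\ell$. By Lemma \ref{lem:near} we can choose $C=C(n)$ so that, when $e=p$, the set $\mc N$ contains the highest weights of all composition factors of $Z(\la)$.

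For $\mu\in\mc N$ and an integer $D\ge0$, let $\nu^D(\mu)$ be the unique weight with all coordinates congruent to $1$ modulo $e$ such that $b=\mu-\nu^D(\mu)$ satisfies
\[
De<b_1\le(D+1)e,\qquad 0<b_{i+1}-b_i\le e.
\]
Define the word
\[
\bi^D(\mu)=\res(1)^{k_1}\res(2)^{k_2}\cdots\res(b_n)^{k_{b_n}},\qquad k_j=|\{i\mid b_i\ge j\}|.
\]

\begin{lem}\label{lem:sweep}
The set $\Tab(\kappa/\nu^D(\mu),\bi^D(\mu))$ is nonempty for $\kappa=\mu$, and it is empty unless $\kappa\ge\mu$.
\end{lem}

\begin{proof}
Giving the $j$th group of letters to the last $k_j$ rows leads to $\mu$. In an arbitrary tableau, each row takes at most one letter from a group of nonzero color. So the last $s$ rows take at most $\min(s,k_j)$ of these letters.

From two consecutive groups of color $0$, each row takes at most two letters. So the last $s$ rows take at most $\min(2s,k_j+k_{j+1})$ of them. This equals $\min(s,k_j)+\min(s,k_{j+1})$, because $0\le k_j-k_{j+1}\le1$.

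In total the last $s$ rows take at most $\sum_j\min(s,k_j)=b_{n-s+1}+\dots+b_n$ letters, which means that $\kappa\ge\mu$.
\end{proof}

From now on let $D=2C+n+1$. Then $\nu^0(\kappa)-\nu^D(\mu)\in e\Z_{\ge0}^n$ for all $\kappa,\mu\in\mc N$. If the sum of its coordinates is $se$, put
\[
\bj(\mu,\kappa)=\pi^s\,\bi^0(\kappa),\qquad\pi=\res(1)\res(2)\cdots\res(e).
\]
There is a bound $r=r(n)$ for the number of occurrences of any color in any of these words. Put $\rho_1=2n+r+1$ and $\rho(n)=2\rho_1+4r+8$.

We now make the words smooth in the middle of each long gap. Suppose that $j_{a+1}-j_a\ge\rho(n)$, and put $[\alpha,\beta]=[j_a+\rho_1,j_{a+1}-\rho_1]$. In $\bi^D(\mu)$ and in $\bi^0(\mu)$, the letters with colors in $[j_a+2n,j_{a+1}-2n-1]$ form at most $r$ runs. By Lemma \ref{lem:drift}, the levels in $[\alpha,\beta+1]$ are vacant before each of them.

In each such run, of thickness $k$ say, we replace the part over $[\alpha,\beta]$ by $k$ consecutive runs of thickness one in the same direction. Both before and after the replacement, this part can only be taken by $k$ rows passing from one end of the interval to the other. So Lemma \ref{lem:sweep} remains true. We keep the notation $\bi^D(\mu)$, $\bi^0(\mu)$, $\bj(\mu,\kappa)$ for the modified words.

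\begin{prop}\label{prop:system}
Let $\F$ have characteristic $p=e\ge5$. The numbers $x_\kappa=[Z(\la):L(\kappa)]$, $\kappa\in\mc N$, are the unique solution of the equations
\begin{equation}\label{eq:system}
\begin{split}
\sum_{\kappa\in\mc N}\dim I_\kappa\cdot\rk\big(\kappa/\nu^D(\mu);&\,\bi^D(\mu),\bj(\mu,\kappa)\big)\,x_\kappa\\
&=\dim I_\la\cdot\big|\Tab\big(\la/\nu^D(\mu),\bi^D(\mu)\big)\big|,\qquad\mu\in\mc N.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Write $h=h_{\nu^D(\mu),\bi^D(\mu)}$. By Proposition \ref{prop:rank}(1) and Lemma \ref{lem:sweep}, we have $h(L(\kappa))=0$ unless $\kappa\ge\mu$, and $h(Z(\mu))\ne0$. The composition factors of $Z(\mu)$ have highest weights at most $\mu$, so $h(L(\mu))\ne0$. The same holds with $0$ in place of $D$.

Let $\nu$ be as in Lemma \ref{lem:St}. For each $i$, the module $F_\pi Z(\nu)$ maps nontrivially to the baby Verma module obtained by adding $p$ to $\nu_i$. The latter is irreducible and projective, so it is a summand. Hence $F_{\bi^0(\kappa)}Z(\nu^0(\kappa))$ is a summand of $F_{\bj(\mu,\kappa)}Z(\nu^D(\mu))$, and this module maps onto $L(\kappa)$.

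Proposition \ref{prop:rank}(2) therefore applies, and \eqref{eq:system} is the identity $\sum_\kappa h(L(\kappa))x_\kappa=h(Z(\la))$. The system is triangular with nonzero diagonal entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The shapes and words in \eqref{eq:system} make sense for every $\ell$. So do the factors $\dim I_\kappa$, which depend only on the number of coordinates of level $0$. Lengthen by one a gap of $J$ of length at least $\rho(n)$. The effect on all these data is the stretching of Section \ref{sec:stretch}, with $g$ in the middle of $[\alpha,\beta]$. The hypotheses of Corollary \ref{cor:stretch} hold by the choice of $\rho(n)$. So the system \eqref{eq:system} over $\F$ is unchanged.

We may thus compute the system for $J$ from the similar marking $J_0$ in which every long gap has length exactly $\rho(n)$. Its last element is at most $(n+1)\rho(n)$. For fixed $n$ this leaves finitely many markings, weights and words, and hence finitely many matrices over $\Q(z_1,\dots,z_n)$.

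Whether \eqref{eq:rank} is defined depends on which entries of these matrices are nonzero, and which ratios of entries are polynomials. Its value is given by the rank of a matrix of constant terms. Outside a finite set of primes, all of this is the same in characteristic $p$ as in characteristic zero. Choose $N(n)\ge3$ to bound these primes.

The markings $J$ and $J'$ give the same $J_0$. So for $p,p'>N(n)$ the systems for $\la$ and $\la'$ coincide under $\mu\mapsto\mu'$. The theorem follows from Proposition \ref{prop:system} and Lemma \ref{lem:near}.
\end{proof}

\begin{rem}
The size of $p$ was used only in the comparison with characteristic zero. For every prime $p\ge5$, the multiplicities are obtained from the same finite collection of matrices, reduced modulo $p$.
\end{rem}

\section{Spin representations of symmetric groups}\label{sec:spin}

Let $p=2\ell+1$ be prime. Up to a Clifford factor, the spin representations of the symmetric group of degree $d$ in characteristic $p$ are the modules over the Sergeev superalgebra. We compare this algebra with the Hecke--Clifford superalgebra over $\C$, with $q^2$ a primitive $p$th root of unity. The {\em formal character} of a module records the dimensions of its generalized eigenspaces, indexed by words.

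We use the following results of \cite{BK1}; see also \cite[Part II]{Kl}. For both algebras, the irreducible modules are labelled by the restricted $p$-strict partitions $\mu$ of $d$. We denote them by $D(\mu)$ and $D_q(\mu)$. Removing a good box of color $a$ gives the label of a constituent of the $a$-restriction. The formal characters of the irreducible modules of the affine algebras are linearly independent, and they determine the labels. The formal characters of the $D(\mu)$ and those of the $D_q(\mu)$ span the same space.

\begin{thm}\label{thm:spin}
For each $n$ there is $N'(n)$ such that, for every prime $p>N'(n)$ and every restricted $p$-strict partition $\mu$ with at most $n$ parts, the modules $D(\mu)$ and $D_q(\mu)$ have the same formal character. In particular they have the same dimension.
\end{thm}

We return to arbitrary $\F$ and $\ell$, and identify classes of $H$-modules with their formal characters. The product $\circ$ becomes the shuffle product. Let $m_{\la/\nu}$ be the sum of the words of all tableaux of shape $\la/\nu$. It is the character of $M/\mf mM$ divided by the rank of $U$.

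For a strict partition $\la$, let $s_\la$ be the sum of the words of the standard shifted tableaux of shape $\la$. Up to a power of $2$, this is the character of the reduction of an ordinary irreducible spin module. So for $e=p$ the $s_\la$ span the space mentioned above.

\begin{lem}\label{lem:pf}
Pad $\la$ with zeros to an even length, and put $a_0=1$ and $a_j=2(-1)^j$ for $j>0$. Then, in the shuffle algebra,
\[
s_\la=\Pf\Big(\sum_{j\ge0}a_j\,m_{(\la_k,\la_l)/(-j,j)}\Big)_{k<l}.
\]
\end{lem}

\begin{proof}
Let $\Omega=\prod_{k<l}\frac{x_k-x_l}{x_k+x_l}$. By Schur's identity, $\Omega$ is the Pfaffian with entries $\sum_ja_jx_k^{-j}x_l^j$. Give the monomial $x^\nu$ the degree $\sum_i\operatorname{sgn}(\nu_i)\epsilon_{|\nu_i|}$, where the $\epsilon_c$ are independent.

For a strict partition $\mu$, the definition of the Schur $P$-function \cite[III.2, III.8]{Mac} expresses $\Omega P_\mu$ as a signed sum over the placements of the parts of $\mu$. Each term is a monomial with these exponents, times $\Omega$ in the remaining variables. So $\Omega P_\mu$ is homogeneous, and its coefficient at $x^\la$ is $\delta_{\la\mu}$.

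For $c\ge0$, let $f_c$ be the operator which raises one exponent equal to $c$ or $-1-c$, summed over all ways of doing so. It is the homogeneous component of multiplication by $\sum_ix_i$ of degree $\epsilon_{c+1}-\epsilon_c$, where $\epsilon_0=0$. By the Pieri rule, $f_c$ acts on the $\Omega P_\mu$ by adding a box of content $c$ to $\mu$. Applying products of the $f_c$ to $\Omega$ and taking the coefficient of $x^\la$ gives the lemma.
\end{proof}

For an irreducible $H$-module $E$ on which the $y_k$ are nilpotent, the {\em column} of $E$ is the family of its coefficients in the classes $s_\la$. Let $\mc C(\bi)$ be the set of nonzero columns of those $E$ with $1_\bi E\ne0$.

\begin{prop}\label{prop:columns}
For each $r$ there is $\rho$ with the following property. If each color occurs at most $r$ times in $\bi$, and $\bi$ is smooth on $[g-\rho,g+\rho]$, then $\mc C(\bi)=\mc C(\bi^+)$ under the correspondence $\la\mapsto\la^+$.
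\end{prop}

\begin{proof}
Only partitions with at most $r$ parts are involved, since each part begins with the color $0$. Put $\rho_0=(r^2+1)(r+5)+r$. Consider the shapes with $2r$ rows for which $\nu$ and $\la$ are clear on $[g-\rho_0,g+\rho_0]$. We claim that $P$ identifies the algebras of operators induced by $1_\bi H1_\bi$ and by $1_{\bi^+}H1_{\bi^+}$, simultaneously for all these shapes.

By Corollary \ref{cor:drift}, the part of each run over $I=[g-\rho_0+r,g+\rho_0-r]$ is taken by one row. So the $y_k$ in this part act equally, and the $\sigma_k$ inside it act as zero. In particular, the operators given by the $y_k$ and $c_k$ correspond under $P$. By induction on length, it suffices to consider the $\sigma_w$ for which $w$ preserves the order of the letters in each of these parts.

For $a\in I$, let $w_a$ be the permutation of the set of runs given by the action of $w$ on the letters of color $a$. The image of a fixed run under $w_a$ is a monotone function of $a$. Hence $w_a$ changes at most $r^2$ times, and it is constant on some interval of $2r+10$ colors. Inserting the new color in the middle of this interval gives, after renaming colors, the same word $\bi^+$, the same module $M^+$ and the same map $P$ on $1_{\bi^+}M^+$. By Lemma \ref{lem:stretch}, $\sigma_w$ corresponds to $\pm\sigma_{w^+}$.

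Conversely, each of the permutations needed for $\bi^+$ is constant on such an interval, so it has the form $w^+$. This proves the claim. Together with Corollary \ref{cor:stretch}, it gives a bijection between the composition factors of the modules $M/\mf mM$ not killed by $1_\bi$ and those of the modules $M^+/\mf mM^+$ not killed by $1_{\bi^+}$. This bijection preserves multiplicities.

It remains to express $s_\la$ through these shapes. If $\rho$ is large in terms of $r$, then for each $\la$ we can choose $j_*\in[g-\rho+r+2,g-\rho_0-r]$ such that $\la$ has no level within $r+1$ of $j_*$. In Lemma \ref{lem:pf}, split each $m_{(\la_k,\la_l)/(-j,j)}$ according to the row which takes the first letter. The sum over $j\ge j_*$ then telescopes. It equals $\pm2$ times the part of $m_{(\la_k,\la_l)/(-j_*,j_*)}$ in which the first row takes the first letter.

This part is proportional to the character of a module. Indeed, for this shape the words beginning with $j_*$ span a submodule of $M/\mf mM$. To see this, note that the weight spaces of the words beginning with $(j_*,j_*-1)$ are obtained by applying $\sigma_1$ to those of the words beginning with $(j_*-1,j_*)$, and on the latter $\sigma_1^2=-z_1-z_2$.

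So every term of the Pfaffian involving one of these tails is proportional to the character of a module whose words come from walks that end at $\la$ and start with a row at level $j_*$. By Lemma \ref{lem:drift}, read backwards, $1_\bi$ kills such a module. These terms do not contribute to $\mc C(\bi)$.

The remaining terms are multiples of $m_{\la/\nu}$ with all $|\nu_i|<j_*$. Their coefficients are the same for $\la$ and for $\la^+$. By Corollary \ref{cor:drift} they are killed by $1_\bi$ unless $\la$ is clear on $[g-\rho_0,g+\rho_0]$, and likewise for $\bi^+$. The bijection above now proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin}]
The parts of a restricted partition with at most $n$ parts are at most $np$. So each color occurs in it at most $r$ times, for some $r=r(n)$. Let $\mu$ now be any restricted partition with the same multiset of colors. It has at most $r$ parts. Let $J$ consist of $0$, $\ell$ and the levels of $\mu$.

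We construct a word $\bi$ with $1_\bi D(\mu)\ne0$ by removing good boxes one at a time. Between consecutive elements of $J$ there is an interval of vacant levels; we keep track of the intervals longer than $2r+2$. Suppose that a removal brings a row into one of them. As long as the last box of this row joins two levels of the interval, it is the only addable or removable box of its color. It is therefore good, and we remove it next. When the row reaches the other end of the interval, we delete that level from the interval.

This happens at most $r$ times for each interval. Hence $\bi$ is smooth on every interval of colors at distance more than $r+2$ from $J$.

By Proposition \ref{prop:columns} we can delete colors from these intervals without changing $\mc C(\bi)$, over any field, until $\ell$ is bounded in terms of $r$. Only finitely many words remain. Their columns are computed from finitely many finite-dimensional modules $M/\mf mM$ defined over $\Z[\frac12]$. For almost all $p$, the composition factors of these modules in characteristic $p$ are the reductions of those in characteristic zero. We conclude that, for $p>N'(n)$, the column of $D(\mu)$ is the column of an irreducible $H$-module over $\C$. This module is one of the $D_q(\kappa)$, since the $s_\la$ lie in their span.

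The columns of the $D(\mu)$ are linearly independent, and the two algebras have the same number of irreducible modules with the given multiset of colors. So the two matrices of columns agree up to order. They have full column rank and express the same characters $s_\la$. Hence the two sets of irreducible formal characters coincide. Since formal characters determine labels, the theorem follows.
\end{proof}

\end{document}
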